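# □(κ,<μ) refutes the productivity of the κ-chain condition

Claude

*Autonomous unpublished manuscript*

**Definition 0.** Let $\kappa$ be regular and uncountable. For a set $x$ of ordinals, let $\operatorname{acc}(x)$ be the set of $\delta$ with $0<\delta<\sup x$ and $\sup(x\cap\delta)=\delta$.

(1) The principle $\square(\kappa,{<}\mu)$ says that there is a sequence $\langle\mathcal C_\delta\mid\delta\in\operatorname{acc}(\kappa)\rangle$ with the following properties.

- (a) $\mathcal C_\delta$ is a nonempty family of fewer than $\mu$ clubs in $\delta$.
- (b) If $C\in\mathcal C_\delta$ and $\gamma\in\operatorname{acc}(C)$, then $C\cap\gamma\in\mathcal C_\gamma$.
- (c) There is no *thread*, that is, no club $C\subseteq\kappa$ with $C\cap\delta\in\mathcal C_\delta$ for all $\delta\in\operatorname{acc}(C)$.

We write $\square(\kappa,\mu)$ for $\square(\kappa,{<}\mu^+)$, and $\square(\kappa)$ for $\square(\kappa,1)$.

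(2) The principle $\Pr_1(\kappa,\kappa,\theta,\chi)$ says that some $c:[\kappa]^2\to\theta$ has the following property. Whenever $\tau<\theta$, $\sigma<\chi$, and $\mathcal A$ is a family of $\kappa$ pairwise disjoint subsets of $\kappa$ of order type $\sigma$, there are $a,b\in\mathcal A$ with $a<b$ and $c[a\times b]=\{\tau\}$. Here $a<b$ means that every element of $a$ is below every element of $b$.

The $\kappa$-chain condition is *productive* if the product of any two $\kappa$-cc posets is $\kappa$-cc. This is so when $\kappa$ is weakly compact, and S. Todorcevic asked whether it is so at any other regular $\kappa\ge\aleph_2$ (see [T], and [R1] for a survey). The standard way to refute productivity is to prove $\Pr_1(\kappa,\kappa,2,\omega)$. S. Shelah did this for all successor cardinals $\kappa\ge\aleph_2$, and for inaccessibles having a stationary set that reflects at no inaccessible ([Sh1], [Sh2]). A. Rinot proved in [R1] that $\square(\kappa)$ implies $\Pr_1(\kappa,\kappa,\kappa,\chi)$ for every regular $\chi$ with $\chi^+<\kappa$. Rinot and J. Zhang [RZ2] added the case $\kappa=\chi^+\ge\aleph_2$.

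Squares of larger width go back to [Sch]. If $\mu<\kappa$, then $\square(\kappa,{<}\mu)$ gives a nontrivial $C$-sequence. It therefore implies $\kappa\nrightarrow[\kappa]^2_\omega$ ([T]) and the failure of countable productivity of the $\kappa$-Knaster property ([LR2]). Neither conclusion concerns the product of two $\kappa$-cc posets. To our knowledge, it was open whether even $\square(\kappa,2)$ refutes productivity. We prove that every width bounded below $\kappa$ does.

Rinot's proof uses two features of width one. All walks that accumulate at an ordinal continue below it in the same way, and there are $\kappa$ stationary sets no two of which reflect simultaneously. Both features can be recovered at finite width, and this gives Theorem 3. At infinite width, any finitely many stationary sets may reflect simultaneously ([HL]), so Theorem 1 needs a different argument.

The last parameter in Theorem 1 is optimal. In a model of [LL], $\kappa$ is strongly inaccessible, $\square(\kappa,\omega)$ holds, and every $\kappa$-Aronszajn tree has an $\omega$-ascent path. There $\Pr_1(\kappa,\kappa,2,\omega_1)$ fails, by [LRZ, Theorem 4.17]. So Theorem 3 does not extend to countable width. For strongly inaccessible $\kappa$, the principle $\square(\kappa,{<}\kappa)$ is equivalent to the failure of weak compactness. Thus the case $\mu=\kappa$ of Corollary 2 is Todorcevic's question at such cardinals, and we do not settle it.

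**Theorem 1.** Let $\kappa\ge\aleph_2$ be regular. If $\square(\kappa,{<}\mu)$ holds for some $\mu<\kappa$, then $\Pr_1(\kappa,\kappa,\omega,\omega)$ holds.

**Corollary 2.** Let $\kappa\ge\aleph_2$ be regular. If the $\kappa$-chain condition is productive, then $\square(\kappa,{<}\mu)$ fails for every $\mu<\kappa$.

**Theorem 3.** Let $\chi$ and $\kappa$ be infinite regular cardinals with $\chi^+<\kappa$. If $\square(\kappa,{<}\omega)$ holds, then $\Pr_1(\kappa,\kappa,\kappa,\chi)$ holds.

**Proof of Theorem 1.** Let $E^\kappa_{\ge\theta}$ be the set of ordinals below $\kappa$ of cofinality at least $\theta$, and define $E^\kappa_\theta$ similarly. We quote three facts.

- (F1) If $\chi,\kappa$ are infinite and regular, $\chi^+<\kappa$, and $E^\kappa_{\ge\chi}$ has a non-reflecting stationary subset, then $\Pr_1(\kappa,\kappa,\kappa,\chi)$ holds ([Sh2], [R2]).
- (F2) If $\lambda$ is singular, then $\Pr_1(\lambda^+,\lambda^+,\operatorname{cf}\lambda,\operatorname{cf}\lambda)$ holds ([Sh1]).
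- (F3) If $\kappa$ is regular and $\mu<\kappa$, then every tree of height $\kappa$ with levels of size less than $\mu$ has a cofinal branch (Kurepa; see [HL]).

By (F1) and (F2), $\Pr_1(\theta,\theta,\omega,\omega)$ holds for every successor cardinal $\theta\ge\aleph_2$. So assume that $\kappa$ is a limit cardinal and that $\mu$ is infinite. Put $\theta=\mu^{++}$. Fix a $\square(\kappa,{<}\mu)$-sequence $\langle\mathcal C_\delta\rangle$, choose $C_\delta\in\mathcal C_\delta$, and put $C_{\beta+1}=\{\beta\}$.

We shall press down at ordinals $\gamma$ of uncountable cofinality. A regressive function on a stationary subset of $\gamma$ is bounded on a stationary set. It is constant on a stationary set if its values lie in a fixed club of order type $\operatorname{cf}\gamma$.

A *block family* is a family $\mathcal A$ of $\kappa$ pairwise disjoint $k$-element subsets of $\kappa$, where $0<k<\omega$. Its members are *blocks*, and $a(0)<\dots<a(k-1)$ are the elements of the block $a$. Given $\mathcal A$, a *height* is an ordinal $M\cap\kappa<\kappa$, where $\theta\subseteq M\prec H(\kappa^+)$ and $M$ contains $\mathcal A$ and the objects fixed so far. The heights contain a club, and blocks occur cofinally below each height. Any member of such an $M$ of size less than $\kappa$ is a subset of $M$.

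Call $d:[\kappa]^2\to\omega$ *flexible* if for every block family there is $B<\omega$ such that, for every $n<\omega$, there are blocks $a<b$ with
$$n\le d(\alpha,\beta)\le n+B\qquad(\alpha\in a,\ \beta\in b).$$
It is enough to find a flexible $d$. Indeed, let $f(t)$ be the exponent of $2$ in $\lfloor\sqrt t\rfloor+1$. Each value of $f$ is taken throughout arbitrarily long intervals, so $f\circ d$ witnesses $\Pr_1(\kappa,\kappa,\omega,\omega)$.

The next lemma adapts an argument that [HL] gives for finite width.

**Lemma 1.1.** For every unbounded $A\subseteq\kappa$ there is a club $D(A)$ such that, if $\delta\in D(A)$ and $F\subseteq\mathcal C_\delta$ is finite, then $(A\cap\delta)\setminus\bigcup F$ is unbounded in $\delta$.

**Proof of 1.1.** Suppose not. Let $n$ be least such that, for some unbounded $A$ and stationarily many $\delta\in\operatorname{acc}(A)$, a tail of $A\cap\delta$ is covered by $n$ members of $\mathcal C_\delta$. Press down and remove an initial segment of $A$. Then, for unboundedly many $\delta$, all of $A\cap\delta$ is covered by an $n$-element set $F_\delta\subseteq\mathcal C_\delta$.

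By minimality there is a club $D\subseteq\operatorname{acc}(A)$ such that, for $\gamma\in D$, no tail of $A\cap\gamma$ is covered by fewer than $n$ members of $\mathcal C_\gamma$. If $\gamma\in D\cap\delta$, the members of $F_\delta$ that are unbounded in $\gamma$ restrict to members of $\mathcal C_\gamma$ covering such a tail. So all members of $F_\delta$ are unbounded in $\gamma$.

It follows that the sets $\{C\in\mathcal C_\gamma\mid D\cap\gamma\subseteq\operatorname{acc}(C)\}$, for $\gamma\in D$, are nonempty. They are the levels of a tree ordered by end-extension. By (F3) this tree has a cofinal branch, and the union of the branch is a thread. ■ Lemma 1.1

**Definition 1.2.** Let $y_0,\dots,y_{n-1}$ be closed sets of ordinals, each empty or with a maximum. The *pieces* of this sequence are the nonempty sets among
$$\{\xi\in y_l\mid \xi\text{ is above every element of }y_0\cup\dots\cup y_{l-1}\}\qquad(l<n),$$
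listed in order.

For $\alpha\le\beta<\kappa$, Todorcevic's *walk* from $\beta$ to $\alpha$ is the sequence $\beta=\beta_0>\dots>\beta_n=\alpha$ with $\beta_{l+1}=\min(C_{\beta_l}\setminus\alpha)$. Its *steps* are the pairs $(\beta_l,\beta_{l+1})$. Let $\pi(\alpha,\beta)$ be the list of pieces of $\langle C_{\beta_l}\cap(\alpha+1)\mid l<n\rangle$. If $V$ is a club in $\delta>\alpha$, let $\pi(\alpha,V)$ be $\pi(\alpha,\delta)$ computed with $V$ in place of $C_\delta$.

For a limit ordinal $\delta\le\beta$, the *junction* $\beta^\delta$ is the first point $\eta$ of the walk from $\beta$ to $\delta$ with $\sup(C_\eta\cap\delta)=\delta$ (compare [RZ1]). It is either $\delta$ or the point just before $\delta$. Put
$$V(\delta,\beta)=C_{\beta^\delta}\cap\delta\in\mathcal C_\delta .$$
Let $P(\delta,\beta)$ be the list of pieces of the sets $C_\eta\cap\delta$, where $\eta$ runs through the points preceding the junction. Let $\lambda(\delta,\beta)$ be the largest ordinal in these pieces, or $0$ if there is none. Then $\lambda(\delta,\beta)<\delta$.

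**Lemma 1.3.** Suppose that $\lambda(\delta,\beta)<\alpha<\delta\le\beta$, and let $V=V(\delta,\beta)$.

- (a) The walk from $\beta$ to $\alpha$ follows the walk to $\delta$ as far as $\beta^\delta$, and then steps to $\min(V\setminus\alpha)$.
- (b) The list $\pi(\alpha,\beta)$ consists of $P(\delta,\beta)$, followed by final segments of some members of $\pi(\alpha,V)$.

**Proof of 1.3.** If $\eta$ precedes the junction, then $C_\eta$ misses $[\alpha,\delta)$. Both clauses follow. ■ Lemma 1.3

Clause (a) applies to walks along any choice of clubs.

The width of the sequence enters as follows. A walk that crosses $\delta$ has fewer than $\mu$ ways to continue. So we can pass to many upper blocks that all continue in the same finitely many ways, and then treat the parts above and below $\delta$ separately. The definition of $d$ depends on whether the following statement holds.

> $(*)$ There are pairwise disjoint stationary sets $S_i\subseteq E^\kappa_{\ge\theta}$, for $i<\theta$, such that no ordinal below $\kappa$ reflects $\theta$ many of them.

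In 1.4–1.6 we assume $(*)$ and fix such sets. The idea of reading labels along a walk and coloring them on a smaller cardinal is Shelah's [Sh2]. Our labels are of the kind used in [LR1].

**Definition 1.4.** For $\beta<\kappa$ choose $h(\beta)<\theta$ such that, for all $i>h(\beta)$, the set $S_i$ neither contains $\beta$ nor reflects at $\beta$. For limit $\beta$ choose a club $K_\beta\subseteq\beta$ that misses $S_i$ for all $i>h(\beta)$. If $\operatorname{cf}\beta>\theta$, intersect $\theta$ clubs. Otherwise use a club all of whose points have cofinality less than $\theta$. Put $K_{\beta+1}=\{\beta\}$.

For $\xi<\beta$, let $\ell(\xi,\beta)$ be the maximum of $h(\eta)$ over the points $\eta>\xi$ of the walk from $\beta$ to $\xi$ along the clubs $K_\eta$. Then
$$\delta\in S_i\text{ and }\beta\ge\delta\quad\Longrightarrow\quad \ell(\xi,\beta)\ge i\text{ for all sufficiently large }\xi<\delta.\tag{1}$$
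To see this, note that the junction $\eta$ of the $K$-walk from $\beta$ to $\delta$ satisfies $\eta=\delta$ or $\delta\in K_\eta$. Either way $h(\eta)\ge i$, and Lemma 1.3(a) applies.

From now on all walks are along the clubs $C_\eta$. The *label* of a step $(\eta,\eta')$ is $\ell(\eta',\eta)$. The step is *$i$-large* if its label is at least $i$.

Fix $c_0$ witnessing $\Pr_1(\theta,\theta,\omega,\omega)$. If $s_0,\dots,s_{n-1}$ are the labels of the walk from $\beta$ to $\alpha$, put
$$d(\alpha,\beta)=\min_{p<n}\ \max\{c_0(\{s_l,s_{l'}\})\mid l,l'\ne p,\ s_l\ne s_{l'}\},$$
where $\max\emptyset=0$. The minimum over $p$ lets us discard one label, which we shall be unable to control.

**Lemma 1.5.** Let $i<\theta$, let $A\subseteq S_i$ be unbounded, and let $1\le r<\omega$. There is a club $D_r$ with the following property. Whenever $\delta\in D_r$, $\rho<\delta$, and $F\subseteq\mathcal C_\delta$ is finite, there are $\varepsilon$ and $\delta'\in A$ with $\rho<\varepsilon<\delta'<\delta$ such that, for all $V\in F$ and $\alpha\in(\varepsilon,\delta')$, the walk from $\min(V\setminus\alpha)$ to $\alpha$ has at least $r$ steps that are $i$-large.

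**Proof of 1.5.** Put $D_1=D(A)$. Given $\delta,\rho,F$, choose $\delta'\in A\cap(\rho,\delta)$ outside $\bigcup F$. Each $V\in F$ is bounded below $\delta'$. Put $\eta_V=\min(V\setminus\delta')$ and $V'=V(\delta',\eta_V)$. For all large $\alpha<\delta'$ we have $\min(V\setminus\alpha)=\eta_V$, and the walk from $\eta_V$ to $\alpha$ steps from the junction $\eta_V^{\delta'}$ to $\min(V'\setminus\alpha)$. By (1), this step is $i$-large for all large $\alpha<\delta'$.

Given $D_r$, put $D_{r+1}=D(S_i\cap D_r)$. Apply the preceding paragraph with $S_i\cap D_r$ in place of $A$, obtaining $\varepsilon$, $\delta'$, and the clubs $V'$. Then apply the induction hypothesis at $\delta'$ to the family of these $V'$, with $\varepsilon$ in place of $\rho$. This gives $r$ further $i$-large steps. ■ Lemma 1.5

**Lemma 1.6.** The function $d$ of Definition 1.4 is flexible.

**Proof of 1.6.** Fix a block family and a club $H$ of heights. Let $D^i$ be the club given by Lemma 1.5 for $A=S_i\cap H$ and $r=3$.

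**Claim.** For each $i<\theta$ there is $\varepsilon_i<\kappa$ such that, whenever $\varepsilon_i<\alpha<\kappa$, there is a block $b$ above $\alpha$ for which every walk from a member of $b$ to $\alpha$ has at least three $i$-large steps.

**Proof of Claim.** Take $\delta\in D^i$ and a block $b$ above $\delta$. Apply Lemma 1.5 to $F=\{V(\delta,\beta)\mid\beta\in b\}$ and $\rho=\max_{\beta\in b}\lambda(\delta,\beta)$, obtaining $\varepsilon_i<\delta'$. By Lemma 1.3(a), $b$ works for all $\alpha\in(\varepsilon_i,\delta')$. Since $\delta'$ is a height, the claim follows by elementarity. ■ Claim

Choose $\delta^*\in\bigcap_{i<\theta}D^i$ of cofinality $\theta^+$ above all the $\varepsilon_i$. Let $b_i$ be the block given by the claim for $\alpha=\delta^*$. For $\beta\in b_i$, only the last step of the walk to $\delta^*$ can start at the junction. So at least two $i$-large steps start at points preceding the junction.

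As $|\mathcal C_{\delta^*}|<\mu$, there is $I\subseteq\theta$ of size $\theta$ such that $F=\{V(\delta^*,\beta)\mid\beta\in b_i\}$ is the same for all $i\in I$. Fix $\rho<\delta^*$ above $\lambda(\delta^*,\beta)$ for all $\beta\in\bigcup_i b_i$. For $j\in I$, apply Lemma 1.5 at $\delta^*$. As the resulting $\delta'$ is a height, we get a block $a_j\subseteq(\rho,\delta^*)$ such that each walk from $\min(V\setminus\alpha)$ to $\alpha$, for $V\in F$ and $\alpha\in a_j$, has at least three $j$-large steps.

Let $w_i$ be the finite set consisting of:

- the labels of the steps that start before the junction, in the walks from members of $b_i$ to $\delta^*$;
- the labels of the walks from $\min(V\setminus\alpha)$ to $\alpha$, for $V\in F$ and $\alpha\in a_i$.

Shrink $I$ so that the $w_i$ form a $\Delta$-system with root $R\subseteq\min I$, have the same size, and satisfy $c_0\le B$ on $[w_i]^2$ for a fixed $B$. Let $n\ge B$. By the choice of $c_0$, there are distinct $i,j\in I$ such that $c_0$ has value $n$ on $(w_i\setminus R)\times(w_j\setminus R)$.

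Let $\alpha\in a_j$ and $\beta\in b_i$. By Lemma 1.3(a), the labels of the walk from $\beta$ to $\alpha$ are some members of $w_i$, then the label of the step leaving $\beta^{\delta^*}$, then some members of $w_j$. If that middle step is discarded, the maximum in Definition 1.4 is at most $n$. Whichever step is discarded, there remain a label in $w_i\setminus R$ and a label in $w_j\setminus R$, so the maximum is at least $n$. Hence $d(\alpha,\beta)=n$. As $n\ge B$ was arbitrary, $d$ is flexible. ■ Lemma 1.6

For the rest of the proof of Theorem 1, assume that $(*)$ fails. Given $\theta$ disjoint stationary subsets of $E^\kappa_{\ge\theta}$, we may intersect them with any club. So there are stationarily many ordinals at which $\theta$ many of them reflect, and these ordinals have cofinality greater than $\theta$. By Solovay's splitting theorem, every stationary subset of $E^\kappa_{\ge\theta}$ also reflects at stationarily many such ordinals.

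We now use a form of Todorcevic's oscillation [T].

**Definition 1.7.** Let $x,y$ be closed sets of ordinals, each empty or with a maximum. Let $z$ be the set of elements of $x\cup y$ above every element of $x\cap y$. A *run* is a maximal nonempty convex subset of $z$ that is contained in $x$ or contained in $y$. Let $\operatorname{osc}(x,y)$ be the number of runs. It is finite, since otherwise the supremum of the first $\omega$ runs would belong to $x\cap y$.

If $x',y'$ are final segments of $x,y$, then
$$\operatorname{osc}(x',y')\le\operatorname{osc}(x,y)+1.\tag{2}$$
Indeed, if $x'$ meets $y'$, the runs are unchanged. Otherwise the part of $x'\cup y'$ above the higher cut is a final segment of $z$, and the rest adds at most one run.

For $\alpha<\beta$, put
$$d(\alpha,\beta)=\max\{\operatorname{osc}(x,y)\mid x\in\pi(\alpha,\beta),\ y\in\pi(\max x,\alpha)\},$$
again with $\max\emptyset=0$.

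We shall show that this $d$ is flexible. Fix a block family $\mathcal A$ with blocks of size $k$. The letters $v,w$ range over $k$.

**Lemma 1.8.** There are a stationary $S\subseteq E^\kappa_\theta$, lists $P^v$, and, for $\xi\in S$, clubs $z^v_\xi\in\mathcal C_\xi$ and an ordinal $\xi^+\ge\xi$ below $\kappa$, with the following property. For every $\xi\in S$ and every limit $\eta$ with $\xi^+<\eta<\kappa$, there is a block $a=a(\xi,\eta)$ above $\eta$ such that, for each $v$:

- (a) $P(\eta,a(v))$ begins with $P^v$, followed by a piece $X$;
- (b) $\xi\in X$, and $X\cap\xi$ is the set of elements of $z^v_\xi$ above every element of $\bigcup P^v$.

We call $X$ the *marked piece* of $P(\eta,a(v))$.

**Proof of 1.8.** First note that, for fixed $\varepsilon$, there are fewer than $\kappa$ sets $C_\eta\cap(\varepsilon+1)$ with $\eta>\varepsilon$. Each of them is finite, or is the union of a finite set and a member of some $\mathcal C_{\varepsilon'}$ with $\varepsilon'\le\varepsilon$. Consequently there are fewer than $\kappa$ lists $P(\delta,\beta)$ with $\lambda(\delta,\beta)\le\varepsilon$.

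Let $D$ be any club, and let $H$ be a club of heights. Choose $\delta\in D(H)\cap\operatorname{acc}(D)$ of cofinality $\theta^+$, and a block $a$ above $\delta$. Put $V^v=V(\delta,a(v))$. Choose $\xi\in D\cap\bigcap_v\operatorname{acc}(V^v)$ of cofinality $\theta$ above all $\lambda(\delta,a(v))$. By Lemma 1.1 there is $\zeta\in H\cap(\xi,\delta)$ outside all the $V^v$. Put
$$\xi^+=\max_v\max(V^v\cap\zeta)<\zeta,\qquad z^v_\xi=V^v\cap\xi,\qquad P^v_\xi=P(\delta,a(v)).$$
For every limit $\eta\in(\xi^+,\zeta)$, Lemma 1.3(a) shows that $a$ satisfies (a) and (b), with $P^v_\xi$ in place of $P^v$. The displayed objects belong to the model with height $\zeta$, by the first paragraph and because $|\mathcal C_\xi|<\kappa$. By elementarity, a suitable block exists for every limit $\eta$ with $\xi^+<\eta<\kappa$.

Thus stationarily many $\xi\in E^\kappa_\theta$ have such data. Press down on the largest ordinal occurring in the lists $P^v_\xi$. By the first paragraph, these lists are then constant on a stationary set. ■ Lemma 1.8

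**Definition 1.9.** Let $\gamma\le\kappa$ have uncountable cofinality, and let $T\subseteq\gamma$ be stationary. Suppose that $Z_\xi$ is a closed subset of $\xi$ for each $\xi\in T$.

We say that $T$ is *thin in $\gamma$* if, for every club $E\subseteq\gamma$, only nonstationarily many $\xi\in T$ have a tail of $E\cap\xi$ contained in $Z_\xi$. Put
$$T(\varepsilon,\rho]=\{\xi\in T\mid Z_\xi\cap(\varepsilon,\rho]=\emptyset\}.$$
Call $\varepsilon<\gamma$ a *gap point* of $T$ if $T(\varepsilon,\rho]$ is stationary for all $\rho<\gamma$.

Until the end of the proof of Theorem 1, we take $Z_\xi=\bigcup_v z^v_\xi$. Stationary subsets of thin sets are thin, and $S$ is thin in $\kappa$ by Lemma 1.1.

**Lemma 1.10.** If $T$ is thin in $\gamma$, then its gap points are unbounded in $\gamma$.

**Proof of 1.10.** Otherwise there is a club $e\subseteq\gamma$ of order type $\operatorname{cf}\gamma$ containing no gap point. For $\varepsilon\in e$, choose $\rho_\varepsilon<\gamma$ and a club $E_\varepsilon$ disjoint from $T(\varepsilon,\rho_\varepsilon]$. Let $E$ be the club of $\eta\in\operatorname{acc}(e)$ such that $\rho_\varepsilon<\eta$ and $\eta\in E_\varepsilon$ for all $\varepsilon\in e\cap\eta$.

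If $\xi\in T\cap E$ and $\eta\in E\cap\xi$, then $Z_\xi$ meets $(\varepsilon,\rho_\varepsilon]$ for every $\varepsilon\in e\cap\eta$. Hence $\eta\in Z_\xi$. So $E\cap\xi\subseteq Z_\xi$ for all $\xi\in T\cap E$, contrary to thinness. ■ Lemma 1.10

**Lemma 1.11.** Let $\Theta$ be the set of $\gamma<\kappa$ such that $\operatorname{cf}\gamma>\theta$ and some stationary subset of $S\cap\gamma$ is thin in $\gamma$. Then $\Theta$ is stationary.

**Proof of 1.11.** Let $\varepsilon$ be a gap point of $S$. By repeatedly pressing down, find an increasing sequence $\langle\rho_i\mid i\le\theta\rangle$ with $\rho_0=\varepsilon$, and stationary sets $S_i\subseteq S(\varepsilon,\rho_i]$, such that
$$\min\bigl(z^v_\xi\setminus(\varepsilon+1)\bigr)\in(\rho_i,\rho_{i+1}]\qquad(\xi\in S_i,\ v<k).$$
The $S_i$ are disjoint. Since $(*)$ fails, there are stationarily many $\gamma>\rho_\theta$, of cofinality greater than $\theta$, for which the set $I$ of $i$ such that $S_i$ reflects at $\gamma$ has size $\theta$. We show that every such $\gamma$ is in $\Theta$.

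Suppose that $S_i\cap\gamma$ fails to be thin for every $i\in I$. Pressing down, we get clubs $E_i\subseteq\gamma$ such that $E_i\cap\xi\subseteq Z_\xi$ for unboundedly many $\xi\in S_i\cap\gamma$. Choose $\eta>\rho_\theta$ in $\bigcap_{i\in I}\operatorname{acc}(E_i)$.

For each $i\in I$, some $z^v_\xi$ with $\xi\in S_i$ and $\xi>\eta$ is unbounded in $\eta$. So $\mathcal C_\eta$ has a member whose first point above $\varepsilon$ lies in $(\rho_i,\rho_{i+1}]$. Therefore $|\mathcal C_\eta|\ge\theta$, a contradiction. ■ Lemma 1.11

The idea of the last lemma is to use two junction levels, $\gamma<\delta^*$. The lower blocks lie between them, and the upper blocks lie above $\delta^*$. Only the oscillation between the two marked pieces will depend substantially on both blocks. Every other oscillation is bounded in advance.

**Lemma 1.12.** The function $d$ of Definition 1.7 is flexible.

**Proof of 1.12.** Choose $\delta^*$ such that $\Theta$ reflects at $\delta^*$, and $\delta^*$ is closed under $\xi\mapsto\xi^+$ and $(\xi,\eta)\mapsto\max a(\xi,\eta)$. Let $e\subseteq\delta^*$ be a club of order type $\operatorname{cf}\delta^*$. For $\xi\in S\cap e$, put $b_\xi=a(\xi,\delta^*)$.

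There is a club of $\gamma\in\operatorname{acc}(e)$ such that
$$\xi^+<\gamma\quad\text{and}\quad\lambda(\delta^*,b_\xi(v))<\gamma\qquad(\xi\in S\cap e\cap\gamma,\ v<k).$$
Choose such a $\gamma$ in $\Theta$, and a stationary $T\subseteq S\cap e\cap\gamma$ that is thin in $\gamma$. For $\xi\in T$, put $a_\xi=a(\xi,\gamma)$. Then $a_\xi\subseteq(\gamma,\delta^*)$, so $a_\zeta<b_\xi$ for all $\zeta,\xi\in T$. From here on, stationarity refers to $\gamma$.

Since $\operatorname{cf}\gamma>\mu$, we may shrink $T$ so that
$$V^v=V(\delta^*,b_\xi(v))\quad\text{and}\quad W^w=V(\gamma,a_\xi(w))$$
do not depend on $\xi$. Shrinking again, find $B_0<\omega$ such that, for all $\xi\in T$ and all $v,w$, we have $\operatorname{osc}(x,y)\le B_0$ in each of the following situations.

- (i) $x$ belongs to $P^v$ or to $\pi(a_\xi(w),V^v)$, and $y\in\pi(\max x,a_\xi(w))$.
- (ii) $x\in P(\delta^*,b_\xi(v))$, and $y$ belongs to $P^w$ or to $\pi(\max x,W^w)$.

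This is possible because each $\xi$ gives only finitely many such pairs.

Next we bound the oscillation among the lowest parts of the marked pieces. Let $\varepsilon_0$ be a gap point of $T$ above all ordinals occurring in the lists $P^v$. Let $e'\subseteq\gamma\setminus(\varepsilon_0+1)$ be a club of order type $\operatorname{cf}\gamma$. Each $\zeta\in T\cap\operatorname{acc}(e')$ has uncountable cofinality, so $e'$ meets $\bigcap_w\operatorname{acc}(z^w_\zeta)$. Press down and use $|\mathcal C_\eta|<\mu$. We get $\eta>\varepsilon_0$, clubs $u^w\in\mathcal C_\eta$, and a stationary $U_1\subseteq T$ such that
$$\eta\in z^w_\zeta\quad\text{and}\quad z^w_\zeta\cap\eta=u^w\qquad(\zeta\in U_1,\ w<k).$$

For $t<\omega$, let $T_t$ be the set of $\xi\in T$ such that, for all $v,w$,
$$\operatorname{osc}\bigl(z^v_\xi\cap(\varepsilon_0+1),\ u^w\cap(\varepsilon_0+1)\bigr)\le t.\tag{3}$$
For every $\rho<\gamma$, some $T_t(\varepsilon_0,\rho]$ is stationary. One value $t=B_1$ works for cofinally many $\rho$, and hence for all $\rho$. Put $U_0=T_{B_1}$. Then $\varepsilon_0$ is a gap point of $U_0$.

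Let $\varepsilon_1>\eta$ be a gap point of $U_1$. We define stationary sets $U_j\subseteq T$ with gap points $\varepsilon_j$ by recursion, writing $J_j=(\varepsilon_j,\varepsilon_{j+1}]$. Given $U_j$, $\varepsilon_j$ and $\varepsilon_{j+1}$, press down to find a stationary
$$U_{j+2}\subseteq U_j(\varepsilon_j,\varepsilon_{j+1}]$$
and $\rho<\gamma$ such that every $z^v_\xi$ with $\xi\in U_{j+2}$ meets $(\varepsilon_{j+1},\rho]$. By Lemma 1.10, choose a gap point $\varepsilon_{j+2}>\rho$ of $U_{j+2}$.

Fix $m\ge1$, and make the following choices in order:

- $\zeta\in U_{2m-1}(\varepsilon_{2m-1},\varepsilon_{2m}]$ with $\zeta>\varepsilon_{2m}$;
- $\rho<\gamma$ above every $\lambda(\gamma,a_\zeta(w))$;
- $\xi\in U_{2m}(\varepsilon_{2m},\rho]$ with $\xi>\rho$.

Let $\alpha=a_\zeta(w)$ and $\beta=b_\xi(v)$. Let $X$ be the marked piece of $P(\delta^*,\beta)$, and let $Y$ be the marked piece of $P(\gamma,\alpha)$.

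By construction, $Y$ meets $J_0,J_2,\dots,J_{2m-2}$ and $(\varepsilon_{2m},\rho]$, and has no other points above $\varepsilon_0$. Similarly, $X$ meets $J_1,J_3,\dots,J_{2m-1}$ and $(\rho,\gamma)$, and has no other points above $\varepsilon_0$. So above $\varepsilon_0$ the two sets are disjoint and form exactly $2m+2$ runs. Their parts up to $\varepsilon_0$ are final segments of the two sets in (3). By (2),
$$2m+2\le\operatorname{osc}(X,Y)\le 2m+3+B_1.\tag{4}$$

We have $\lambda(\delta^*,\beta)<\alpha<\delta^*$ and $\lambda(\gamma,\alpha)<\max X<\gamma$. By Lemma 1.3(b), $X\in\pi(\alpha,\beta)$ and $Y\in\pi(\max X,\alpha)$. Hence $d(\alpha,\beta)\ge2m+2$.

For an upper bound, let $x\in\pi(\alpha,\beta)$ and $y\in\pi(\max x,\alpha)$. Suppose first that $x\in P^v$, or that $x$ is a final segment of a member of $\pi(\alpha,V^v)$. Then $\operatorname{osc}(x,y)\le B_0+1$, by (i) for $\zeta$ and by (2).

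Otherwise, by Lemma 1.3(b), $x$ is $X$ or a later member of $P(\delta^*,\beta)$. In particular $\rho<\max x<\gamma$. Applying Lemma 1.3(b) at $\gamma$ leaves four possibilities.

- Either $y\in P^w$, or $y$ is a final segment of a member of $\pi(\max x,W^w)$. Then $\operatorname{osc}(x,y)\le B_0+1$, by (ii) for $\xi$ and by (2).
- $y\in P(\gamma,\alpha)$ and $x\ne X$. Then $y<x$, so $\operatorname{osc}(x,y)=2$.
- $x=X$, and $y$ comes after $Y$ in $P(\gamma,\alpha)$. Then $y$ lies in $(\varepsilon_{2m},\rho]$, which $X$ misses. So $\operatorname{osc}(x,y)\le3$.
- $x=X$ and $y=Y$. Then (4) applies.

Therefore
$$2m+2\le d(\alpha,\beta)\le 2m+3+B_0+B_1\qquad(\alpha\in a_\zeta,\ \beta\in b_\xi).$$
Since $B_0$ and $B_1$ do not depend on $m$, the function $d$ is flexible. ■ Lemma 1.12

Lemmas 1.6 and 1.12 give a flexible function whether or not $(*)$ holds. ■ Theorem 1

**Proof of Corollary 2.** This is the usual argument, going back to F. Galvin. Suppose that $\square(\kappa,{<}\mu)$ holds for some $\mu<\kappa$, and let $c$ be given by Theorem 1. For $i<2$, let $\mathbb P_i$ consist of the finite subsets of $\kappa$ on whose pairs $c$ is constantly $i$, ordered by reverse inclusion. The conditions $(\{\alpha\},\{\alpha\})$, for $\alpha<\kappa$, form an antichain in $\mathbb P_0\times\mathbb P_1$.

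Given $\kappa$ conditions in $\mathbb P_i$, pass to a $\Delta$-system of conditions of equal size, with root $r$. There are two of them, $r\cup a$ and $r\cup b$ with $a,b$ disjoint from $r$, such that $c[a\times b]=\{i\}$. These two are compatible. So each $\mathbb P_i$ is $\kappa$-cc. ■ Corollary 2

**Proof of Theorem 3.** Put $\nu=\chi^+$ and $\sigma=\nu^+$. If $\kappa=\sigma$, then $E^\kappa_\nu$ does not reflect, and (F1) applies. So assume $\sigma<\kappa$. We use the following consequence of the principle $P\ell_6(\chi^+,\chi)$, which is proved in [R2, §2] and restated in [RZ1, §3].

- (F4) There is $g:{}^{<\omega}\nu\to\omega$ with the following property. Suppose that, for $i<\nu$, the sets $u_i,v_i\subseteq{}^{<\omega}\nu$ are nonempty and of size less than $\chi$, every member of $u_i$ takes the value $i$, and all members of $v_i$ have a common initial segment ending in $i$. Then there are $i<j$ such that $g(p^\frown q)$ is the length of $p$, for all $p\in u_i$ and $q\in v_j$.

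Fix a $\square(\kappa,{<}\omega)$-sequence $\langle\mathcal C_\delta\rangle$. Let $n$ be least such that $|\mathcal C_\delta|=n$ for stationarily many $\delta\in E^\kappa_{\ge\sigma}$. Let $D$ be a club such that $|\mathcal C_\delta|\ge n$ for all $\delta\in D\cap E^\kappa_{\ge\sigma}$. Put
$$\Gamma=\{\delta\in D\cap E^\kappa_{\ge\sigma}\mid|\mathcal C_\delta|=n\}.$$

For $\beta\in D\cap E^\kappa_{\ge\sigma}$, let $s_\beta<\beta$ be least such that the sets $C\cap s_\beta$, for $C\in\mathcal C_\beta$, are distinct. Put $C_\beta=\bigl(\bigcap\mathcal C_\beta\bigr)\setminus s_\beta$. For any other limit $\beta$, let $C_\beta$ be a club in $\beta$ with no accumulation point in $\Gamma$. Such a club exists because $\operatorname{cf}\beta<\sigma$ or $\beta\notin D$. Put $C_{\beta+1}=\{\beta\}$. Walks, junctions and $\lambda$ now refer to these clubs.

**Lemma 3.1.** If $\delta\in\Gamma\cap\operatorname{acc}(C_\beta)$, then $C_\beta\cap\delta=C_\delta$.

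**Proof of 3.1.** We must have $\beta\in D\cap E^\kappa_{\ge\sigma}$ and $s_\beta<\delta$. Every member of $\mathcal C_\beta$ accumulates at $\delta$. So $C\mapsto C\cap\delta$ is an injection of $\mathcal C_\beta$ into $\mathcal C_\delta$. Since $|\mathcal C_\beta|\ge n=|\mathcal C_\delta|$, it is a bijection. Hence $s_\delta=s_\beta$, and the conclusion follows. ■ Lemma 3.1

With Lemma 3.1 in hand, we can follow Rinot's argument from [R1] and [R2].

Lemma 1.1 needs only that $\kappa$ is regular and $\mu<\kappa$. It shows that $\Gamma$ is thin in $\kappa$ for $Z_\delta=C_\delta$. By Lemma 1.10 and pressing down, there is $\varepsilon$ such that $\kappa$ many ordinals each occur as $\min(C_\delta\setminus(\varepsilon+1))$ for stationarily many $\delta\in\Gamma$. Identify these ordinals with the pairs in $\nu\times\kappa$.

For $\beta<\kappa$, let $(h(\beta),t(\beta))$ be the pair corresponding to $\min(C_\beta\setminus(\varepsilon+1))$, or $(0,0)$ if there is no such pair. Let $\Gamma_{i,\tau}$ be the stationary set of $\delta\in\Gamma$ for which this minimum corresponds to $(i,\tau)$. By Lemma 3.1,
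$$\delta\in\Gamma_{i,\tau}\text{ and }\beta\ge\delta\quad\Longrightarrow\quad C_{\beta^\delta}\cap\delta=C_\delta\ \text{ and }\ (h(\beta^\delta),t(\beta^\delta))=(i,\tau).\tag{5}$$

If $\beta_0>\dots>\beta_m$ is the walk from $\beta$ to $\alpha$, put $\varrho(\alpha,\beta)=\langle h(\beta_l)\mid l<m\rangle$. Let $c(\alpha,\beta)=t(\beta_l)$ if $l=g(\varrho(\alpha,\beta))<m$, and let $c(\alpha,\beta)=0$ otherwise.

Fix $\tau<\kappa$ and a family of $\kappa$ pairwise disjoint nonempty sets of size less than $\chi$, which we again call blocks. Let $H$ be the club of ordinals below which blocks occur cofinally. For each $i<\nu$, pressing down gives $\varepsilon_i$ such that stationarily many $\delta\in\Gamma_{i,\tau+1}$ have a block $b$ above them with $\lambda(\delta,\beta)\le\varepsilon_i$ for all $\beta\in b$. Choose
$$\delta^*\in\Gamma_{0,\tau}\cap\bigcap_{j<\nu}\operatorname{acc}(\Gamma_{j,0}\cap H)$$
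above all the $\varepsilon_i$.

For each $i$, choose $\delta_i>\delta^*$ in $\Gamma_{i,\tau+1}$ and a block $b_i$ above $\delta_i$ as just described. For $\beta\in b_i$, the walk from $\beta$ to $\delta^*$ passes through $\beta^{\delta_i}$. By (5), this point has $t$-value $\tau+1$, whereas $\beta^{\delta^*}$ has $t$-value $\tau$. So $\beta^{\delta_i}$ precedes $\beta^{\delta^*}$. Let $p_\beta$ be the sequence of $h$-values of the points preceding $\beta^{\delta^*}$. Then $p_\beta$ takes the value $i$. Put $u_i=\{p_\beta\mid\beta\in b_i\}$.

Since $\operatorname{cf}\delta^*>\nu$, there is $\rho<\delta^*$ above $\lambda(\delta^*,\beta)$ for all $\beta\in\bigcup_i b_i$. For each $j$, choose $\gamma_j\in\Gamma_{j,0}\cap H\cap(\rho,\delta^*)$, and a block $a_j\subseteq\gamma_j$ above both $\rho$ and $\lambda(\gamma_j,\delta^*)$. Put $v_j=\{\varrho(\alpha,\delta^*)\mid\alpha\in a_j\}$. By Lemma 1.3(a) and (5), the members of $v_j$ have a common initial segment ending in $j$.

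Let $i<j$ be given by (F4). For $\alpha\in a_j$ and $\beta\in b_i$, Lemma 1.3(a) and (5) give
$$\varrho(\alpha,\beta)=p_\beta{}^\frown\varrho(\alpha,\delta^*).$$
So $g(\varrho(\alpha,\beta))$ is the position of $\beta^{\delta^*}$ in the walk from $\beta$ to $\alpha$. Hence $c(\alpha,\beta)=\tau$. ■ Theorem 3
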